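# Completeness of Infinitary Refinement Types via Characteristic Formulae

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riba and Kejikian proved that their infinitary refinement type system derives every sound normal judgment, with no rule for well-filteredness. We give a simpler proof. Each point of a Scott domain has a characteristic formula, and the type system can split a precondition into its points, evaluate the program at each of them, and check the postcondition on the result. The argument needs no Hofmann–Mislove theorem, no analysis of refinement typing derivations and no reduction to finite judgments. It also covers a larger class of postconditions.

## 1 Introduction

This paper is about proving temporal specifications of functions on infinite data. Take the function which negates a stream of Booleans,

$$\mathsf{neg}\ (b :: s) \;=\; (\mathsf{not}\ b) :: (\mathsf{neg}\ s),$$

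and the specification

$$s \text{ contains infinitely many } \mathsf{tt} \quad\Longrightarrow\quad (\mathsf{neg}\ s) \text{ contains infinitely many } \mathsf{ff}. \tag{1}$$

The naive way to verify (1) is to fix a stream satisfying the hypothesis, compute its image, and inspect that image.

Abramsky's Domain Theory in Logical Form [1] is a complete program logic for compact open properties. Bonsangue and Kok [6,7] added infinite conjunctions and disjunctions, which make properties such as (1) expressible. Riba and Kejikian [11] recast this as a refinement type system for a λ-calculus with recursive types. Their main theorem says that all sound *normal* judgments, (1) among them, can be derived without the well-filteredness rule (WF) of [7]. Riba and Donadille [10] later obtained a finitary system for Scott-open properties, which does contain a form of (WF).

The proof in [11] has three stages.

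1. Products and arrows are removed from the result type. This rests on two η-principles, each proved by induction on infinitary derivations.
2. The judgment is reduced to finite ones, using the well-filteredness of Scott domains, quoted as a consequence of the Hofmann–Mislove theorem.
3. A version of Abramsky's completeness theorem is proved for finite judgments.

We show instead that the naive verification can be carried out inside the system. Let $\chi(u)$ be the conjunction of all finite formulae true at a point $u$. For a precondition $\psi$, a term $M$ and a postcondition $\theta$, we derive

$$\psi \vdash \bigvee_{u \models \psi} \chi(u), \qquad\quad x : \{\chi(u)\} \vdash M : \{\chi([\![M]\!](u))\}, \qquad\quad \chi(v) \vdash \theta \ \text{ if } v \models \theta .$$

Composing these gives the theorem. Stages 1 and 2 disappear, and one induction on terms takes the place of stage 3. Soundness of the deduction rules is never needed.

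We assume only textbook facts on Scott domains, stated in §3, and no lemma of [11]. Several ideas are borrowed. Lemmas 1 and 2 are versions of results of [1,11], and Lemma 2 merges three inductions of [11] into one (see also [3, §10.5]). Describing a point by its finite properties goes back to Scott [12]. The middle step above is an analogue of the type-semantics theorem for filter models [4], [5, Ch. 16], with application and fixpoints treated as in [1,11]. Characteristic formulae are familiar from process logic [8], and Hayashi [9] built specifications from singleton, union and intersection types. What we add is the use of these ideas to bypass the reductions of [11].

**Organization of the paper.** The type system is recalled in §2 and its semantics in §3. The theorem is proved in §4, and §5 mentions some remaining questions. The Appendices contain the proofs of Lemmas 1 and 2.

## 2 A Refinement Type System

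The system is that of [11], with its consistency predicate and without (WF). We omit a few of its rules, such as (F), which we never use.

### 2.1 The Pure System

Let $A$ range over a collection of sets, the *base types*, and let $a \in A$. Type expressions and terms are given by

$$\tau ::= A \mid \tau\times\tau \mid \tau\to\tau \mid X \mid \mathsf{rec}\,X.\tau$$

$$\begin{aligned} M,N ::={}& x \mid \lambda x.M \mid MN \mid \mathsf{fix}\,x.M \mid \mathsf{fold}\,M \mid \mathsf{unfold}\,M \\ &\mid \langle M,N\rangle \mid \pi_1 M \mid \pi_2 M \mid a \mid \mathsf{case}\ M\ [a\mapsto N_a \mid a\in A]. \end{aligned}$$

A *pure type* is a closed type expression. Pure typing is the usual one. In particular, $\mathsf{fold}$ and $\mathsf{unfold}$ mediate between $\tau[\mathsf{rec}\,X.\tau/X]$ and $\mathsf{rec}\,X.\tau$.

### 2.2 Infinitary Modal Logic

Every formula has a pure type. Formulae of a given type are closed under set-indexed $\bigwedge$ and $\bigvee$, whose empty cases are $\mathsf{True}$ and $\mathsf{False}$. The other constructions are:

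- $[a]$ of type $A$, for $a\in A$;
- $[\pi_i]\varphi$ of type $\tau_1\times\tau_2$, for $\varphi$ of type $\tau_i$;
- $[\mathsf{fold}]\varphi$ of type $\mathsf{rec}\,X.\tau$, for $\varphi$ of type $\tau[\mathsf{rec}\,X.\tau/X]$;
- $\psi\Rightarrow\varphi$ of type $\sigma\to\tau$, for $\psi$ of type $\sigma$ and $\varphi$ of type $\tau$.

We let $\triangle$ range over $\pi_1,\pi_2,\mathsf{fold}$, and put $\langle\varphi,\psi\rangle := [\pi_1]\varphi\wedge[\pi_2]\psi$.

A formula is *finite* if it has no infinite conjunction and no disjunction other than $\mathsf{False}$. Up to renaming of indices, the finite formulae of a given type form a set. A *normal form* is a formula $\bigwedge_{i\in I}\bigvee_{j\in J_i}\psi_{i,j}$ with all $\psi_{i,j}$ finite. Finite formulae count as normal forms, with singleton index sets.

*Example.* At the stream type $\mathsf{rec}\,X.\,\mathsf{Bool}\times X$, the hypothesis of (1) is the normal form $\bigwedge_n\bigvee_{m\ge n}([\mathsf{fold}][\pi_2])^m[\mathsf{fold}][\pi_1][\mathsf{tt}]$.

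Deduction $\psi\vdash\varphi$ relates formulae of the same type. Its *lattice rules* make it a preorder in which $\bigwedge$ is a greatest lower bound and $\bigvee$ a least upper bound. The further rules are as follows, where index sets may be empty.

$$(\mathrm D)\ \ \bigwedge_{i\in I}\bigvee_{j\in J_i}\varphi_{i,j}\ \vdash \bigvee_{c\in\prod_i J_i}\ \bigwedge_{i\in I}\varphi_{i,c(i)} \qquad\qquad [a]\wedge[b]\vdash\mathsf{False}\quad(a\ne b)$$

$$\frac{\psi\vdash\varphi}{[\triangle]\psi\vdash[\triangle]\varphi}\qquad \bigwedge_i[\triangle]\varphi_i\vdash[\triangle]\bigwedge_i\varphi_i\qquad [\triangle]\bigvee_i\varphi_i\vdash\bigvee_i[\triangle]\varphi_i \qquad \frac{\psi'\vdash\psi\quad\varphi\vdash\varphi'}{\psi\Rightarrow\varphi\ \vdash\ \psi'\Rightarrow\varphi'}$$

$$({\Rightarrow}{\wedge})\ \ \bigwedge_i(\psi\Rightarrow\varphi_i)\ \vdash\ \psi\Rightarrow\bigwedge_i\varphi_i\qquad\qquad({\vee}{\Rightarrow})\ \ \bigwedge_i(\psi_i\Rightarrow\varphi)\ \vdash\ \Big(\bigvee_i\psi_i\Big)\Rightarrow\varphi$$

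A *consistency predicate* $\mathcal C$ on finite formulae is defined simultaneously with $\vdash$:

$$\mathcal C(\mathsf{True})\qquad\mathcal C([a])\qquad\frac{\mathcal C(\varphi)}{\mathcal C([\mathsf{fold}]\varphi)}\qquad\frac{\mathcal C(\varphi)\quad\mathcal C(\psi)}{\mathcal C(\langle\varphi,\psi\rangle)}\qquad\frac{\mathcal C(\psi)\quad\psi\vdash\varphi\quad\varphi\text{ finite}}{\mathcal C(\varphi)}$$

$$(\mathrm C)\ \frac{\mathcal C(\psi)}{\psi\Rightarrow\mathsf{False}\ \vdash\ \mathsf{False}}\qquad (\mathrm C{\Rightarrow})\ \frac{\begin{array}{c} I\text{ finite};\quad \mathcal C(\psi_i)\text{ and }\mathcal C(\varphi_i)\text{ for all } i\in I;\\ \bigwedge_{j\in J}\psi_j\vdash\mathsf{False}\ \text{ or }\ \mathcal C(\bigwedge_{j\in J}\varphi_j)\ \text{ for all }J\subseteq I\end{array}}{\mathcal C\big(\bigwedge_{i\in I}(\psi_i\Rightarrow\varphi_i)\big)}$$

### 2.3 Refinement Types

Refinement types are given by $T,U::=\tau\mid\{\tau\mid\varphi\}\mid T\times U\mid U\to T$, with $\varphi$ of pure type $\tau$. We shorten $\{\tau\mid\varphi\}$ to $\{\varphi\}$. Erasing the formulae from $T$ gives a pure type $|T|$, and similarly for contexts $\mathcal E$.

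Subtyping $\preceq$ is a preorder with the usual variance rules for $\times$ and $\to$, and is extended pointwise to contexts. Writing $\equiv$ for subtyping in both directions, its other rules are

$$T\preceq|T|\qquad\tau\preceq\{\mathsf{True}\}\qquad\frac{\psi\vdash\varphi}{\{\psi\}\preceq\{\varphi\}}$$

$$\{\varphi\}\times\{\psi\}\equiv\{\langle\varphi,\psi\rangle\}\qquad\qquad\{\psi\}\to\{\varphi\}\equiv\{\psi\Rightarrow\varphi\}. \tag{2}$$

Typing extends pure typing with the rules below. We have combined the rules for abstraction and application with (2).

$$\frac{(x:T)\in\mathcal E}{\mathcal E\vdash x:T}\qquad\frac{\mathcal E'\preceq\mathcal E\quad\mathcal E\vdash M:T\quad T\preceq T'}{\mathcal E'\vdash M:T'}\qquad(\wedge)\ \frac{|\mathcal E|\vdash M:\tau\qquad\mathcal E\vdash M:\{\varphi_i\}\ \ (\text{all }i)}{\mathcal E\vdash M:\{\tau\mid\bigwedge_i\varphi_i\}}$$

$$(\vee)\ \frac{|\mathcal E|,x:\sigma,|\mathcal E'|\vdash M:|T|\qquad\mathcal E,x:\{\psi_i\},\mathcal E'\vdash M:T\ \ (\text{all }i)}{\mathcal E,x:\{\sigma\mid\bigvee_i\psi_i\},\mathcal E'\vdash M:T}$$

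$$\frac{\mathcal E,x:\{\psi\}\vdash M:\{\varphi\}}{\mathcal E\vdash\lambda x.M:\{\psi\Rightarrow\varphi\}}\qquad\frac{\mathcal E\vdash M:\{\psi\Rightarrow\varphi\}\quad\mathcal E\vdash N:\{\psi\}}{\mathcal E\vdash MN:\{\varphi\}}$$

$$\frac{\mathcal E\vdash M_i:\{\varphi\}\quad\mathcal E\vdash M_{3-i}:\tau_{3-i}}{\mathcal E\vdash\langle M_1,M_2\rangle:\{[\pi_i]\varphi\}}\qquad\frac{\mathcal E\vdash M:\{[\pi_i]\varphi\}}{\mathcal E\vdash\pi_iM:\{\varphi\}}$$

$$\frac{\mathcal E\vdash M:\{\varphi\}}{\mathcal E\vdash\mathsf{fold}\,M:\{[\mathsf{fold}]\varphi\}}\qquad\frac{\mathcal E\vdash M:\{[\mathsf{fold}]\varphi\}}{\mathcal E\vdash\mathsf{unfold}\,M:\{\varphi\}}$$

$$\frac{}{\mathcal E\vdash a:\{[a]\}}\qquad\frac{\mathcal E\vdash M:\{[b]\}\quad\mathcal E\vdash N_b:T\quad|\mathcal E|\vdash N_a:|T|\ \ (\text{all }a\in A)}{\mathcal E\vdash\mathsf{case}\ M\ [a\mapsto N_a\mid a\in A]:T}$$

$$(\mathrm{Fix})\ \frac{\mathcal E\vdash\mathsf{fix}\,x.M:\{\psi\}\qquad\mathcal E,x:\{\psi\}\vdash M:\{\varphi\}}{\mathcal E\vdash\mathsf{fix}\,x.M:\{\varphi\}}\quad(\psi,\varphi\text{ finite})$$

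**Definition (Normal Judgments [11]).** The *normal types* are the pure types and the $\{\psi\}$ with $\psi$ a normal form. The *fonf* (first-order over normal forms) types are given by $T::=U\mid T\times T\mid U\to T$, where $U$ is normal. We call $\mathcal E\vdash M:T$ *normal* when all types in $\mathcal E$ are normal and $T$ is fonf.

## 3 Semantics

**Scott Domains.** We work with bounded-complete algebraic cpos and Scott-continuous maps. Thus every point is the directed join of the finite (i.e. compact) elements below it. We write ${\uparrow}d=\{u\mid d\le u\}$. The following facts are in [3, §1.4].

All elements of a flat domain $A_\bot$ are finite, and the finite elements of a product are the pairs of finite elements. For finite $d,d'$, the *step function* $d\searrow d'$ has value $d'$ on ${\uparrow}d$ and $\bot$ elsewhere. It is the least continuous function mapping ${\uparrow}d$ into ${\uparrow}d'$. Finitely many step functions $d_i\searrow d'_i$ have a join exactly when $\{d'_i\mid d_i\le u\}$ is bounded for every $u$, and the join is then pointwise. These joins are the finite elements of the function space.

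An *embedding* is a continuous map $e$ for which there is a continuous $e^R$ with $e^R\circ e=\mathrm{id}$ and $e\circ e^R\le\mathrm{id}$. We then have $e(d)\le u$ iff $d\le e^R(u)$, so $e$ preserves $\bot$, existing joins and finite elements.

**Semantics of the Pure System.** We use the standard interpretation (see [2, §3.3 and §5] or [3, §7.1]), as does [11]. A type expression $\tau$ with free variables $\vec X$ denotes a functor $[\![\tau]\!]$ on Scott domains and embeddings, compatibly with substitution.

A base type $A$ denotes $A_\bot$, and $\times$ denotes the product. The arrow denotes the function space, and takes embeddings $g,h$ to the embedding $f\mapsto h\circ f\circ g^R$.

The domain $R=[\![\mathsf{rec}\,Y.\tau]\!](\vec D)$ is the colimit of the chain $E_0=\{\bot\}$, $E_{k+1}=[\![\tau]\!](\vec D,E_k)$, with embeddings $\gamma_k:E_k\to R$. Each finite element of $R$ is $\gamma_k(d)$ for some $k$ and some finite $d\in E_k$. There is an isomorphism $\mathrm{fold}:[\![\tau]\!](\vec D,R)\to R$, natural in $\vec D$, such that

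$$\gamma_{k+1}=\mathrm{fold}\circ[\![\tau]\!](\mathrm{id},\gamma_k). \tag{3}$$

A term $M$, always taken with a fixed pure typing derivation, denotes a continuous map $[\![M]\!]$. The construct $\mathsf{case}$ is strict in its first argument, and $\mathsf{fix}$ is interpreted by $f\mapsto\bigvee_kf^k(\bot)$.

**Semantics of Formulae.** A formula $\varphi$ of type $\tau$ denotes a set $[\![\varphi]\!]\subseteq[\![\tau]\!]$ of *models*, and $v\models\varphi$ means $v\in[\![\varphi]\!]$. The connectives $\bigwedge,\bigvee$ denote $\bigcap,\bigcup$. Put $v.\pi_i:=\pi_i(v)$ and $v.\mathsf{fold}:=\mathrm{fold}^{-1}(v)$. Then

$$v\models[a]\iff v=a,\qquad v\models[\triangle]\varphi\iff v.\triangle\models\varphi,\qquad f\models\psi\Rightarrow\varphi\iff f([\![\psi]\!])\subseteq[\![\varphi]\!].$$

**Lemma 1 (Definability).** *For each pure type $\tau$ and finite $d\in[\![\tau]\!]$, some finite formula denotes ${\uparrow}d$.*

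The proof, an induction on type expressions, is in Appendix A.

**Semantics of Refinement Types.** A type $T$ denotes a subset of $[\![\,|T|\,]\!]$. A pure type denotes the whole domain, $\{\varphi\}$ denotes $[\![\varphi]\!]$, and $T\times U$ denotes $[\![T]\!]\times[\![U]\!]$. Finally, $U\to T$ denotes the set of continuous functions mapping $[\![U]\!]$ into $[\![T]\!]$.

**Definition (Sound Judgments).** Let $\mathcal E=x_1:U_1,\dots,x_n:U_n$. We call $\mathcal E\vdash M:T$ *sound* when $|\mathcal E|\vdash M:|T|$ is derivable and $[\![M]\!]$ maps $\prod_i[\![U_i]\!]$ into $[\![T]\!]$.

## 4 Completeness

**Finite Formulae.** A finite formula is either refutable, or has a least model and proves every finite formula true there.

**Lemma 2.** *Let $\psi$ be a finite formula.*

1. *If $\psi$ has no model, then $\psi\vdash\mathsf{False}$.*
2. *If $\psi$ has a model, then $\mathcal C(\psi)$ holds and $[\![\psi]\!]={\uparrow}d_\psi$ for a finite element $d_\psi$. Moreover, $\psi\vdash\varphi$ for every finite $\varphi$ such that $d_\psi\models\varphi$.*

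The proof, an induction on modal depth, is in Appendix B.

**Corollary 3.** *Let $\varphi$ be a finite formula.*

1. *If $\bot\models\varphi$, then $\mathsf{True}\vdash\varphi$.*
2. *If $\varphi$ holds at the join of a directed set, then it holds at some member of that set.*
3. *If $f\in[\![\sigma\to\tau]\!]$ and $f(u)\models\varphi$, then $u\models\alpha$ and $f\models\alpha\Rightarrow\varphi$ for some finite $\alpha$.*

*Proof.* Item 1 is Lemma 2 for $\psi=\mathsf{True}$, and item 2 holds because $d_\varphi$ is finite. For item 3, continuity of $f$ and item 2 give a finite $d\le u$ with $f(d)\models\varphi$. Then $f$ maps ${\uparrow}d$ into ${\uparrow}d_\varphi$, and Lemma 1 provides $\alpha$ denoting ${\uparrow}d$. ∎

**Characteristic Formulae.** The *characteristic formula* of an arbitrary point $u\in[\![\tau]\!]$ is

$$\chi(u)\ :=\ \bigwedge\{\varphi\mid\varphi\text{ finite of type }\tau,\ u\models\varphi\}.$$

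The first step splits a precondition into its points.

**Lemma 4 (Covering).** *If $\psi$ is a normal form, then $\psi\vdash\bigvee_{u\models\psi}\chi(u)$.*

*Proof.* Let $\psi=\bigwedge_{i\in I}\bigvee_{j\in J_i}\psi_{i,j}$. By (D), it suffices to derive the right-hand side from $\xi=\bigwedge_{i\in I}\psi_{i,c(i)}$, for each $c\in\prod_iJ_i$. For finite $K\subseteq I$, the formula $\xi_K=\bigwedge_{i\in K}\psi_{i,c(i)}$ is finite and $\xi\vdash\xi_K$. If some $\xi_K$ has no model, then $\xi\vdash\mathsf{False}$ by Lemma 2, and we are done.

Otherwise, the least models $d_{\xi_K}$ increase with $K$, so they have a directed join $u$. This point satisfies every $\psi_{i,c(i)}$, hence $u\models\psi$. A finite $\varphi$ true at $u$ is true at some $d_{\xi_K}$ by Corollary 3(2), so $\xi\vdash\xi_K\vdash\varphi$ by Lemma 2. Thus $\xi\vdash\chi(u)$. ∎

Rule $(\vee)$, subtyping and Lemma 4 give the following derived rule for normal forms $\psi$, and in particular for finite $\psi$.

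$$(\mathrm{Pt})\ \ \frac{|\mathcal E|,x:\sigma,|\mathcal E'|\vdash M:|T|\qquad\mathcal E,x:\{\chi(u)\},\mathcal E'\vdash M:T\ \ (\text{all }u\models\psi)}{\mathcal E,x:\{\sigma\mid\psi\},\mathcal E'\vdash M:T}$$

The second step runs a term at a point.

**Proposition 5 (Evaluation).** *Let $x_1:\sigma_1,\dots,x_n:\sigma_n\vdash M:\tau$ be a pure typing, and let $\vec u\in\prod_i[\![\sigma_i]\!]$. Then the following is derivable:*

$$x_1:\{\chi(u_1)\},\dots,x_n:\{\chi(u_n)\}\ \vdash\ M:\{\chi([\![M]\!](\vec u))\}.$$

*Proof.* We use induction on the pure typing, for all $\vec u$ at once. Write $\mathcal E$ for the displayed context and $v$ for $[\![M]\!](\vec u)$. By $(\wedge)$ and subtyping, the statement is equivalent to having $\mathcal E\vdash M:\{\varphi\}$ for every finite $\varphi$ true at $v$. By $(\wedge)$ again, we may assume that $\varphi$ is not a conjunction. Since it has a model, it is then of the form $[a]$, $[\triangle]\xi$ or $\alpha\Rightarrow\beta$. Premises that ask only for a pure type follow from the given typing and $\mathcal E\preceq|\mathcal E|$.

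We make two preliminary observations.

(i) If $\beta$ is finite and $\bot\models\beta$, then $\mathcal E\vdash M:\{\beta\}$. Indeed, $\tau\preceq\{\mathsf{True}\}\preceq\{\beta\}$ by Corollary 3(1).

(ii) Suppose $M$ is $\lambda x.N$ or $\mathsf{fix}\,x.N$, and put $f=[\![N]\!](\vec u,-)$. If $\alpha,\beta$ are finite and $f\models\alpha\Rightarrow\beta$, then $\mathcal E,x:\{\alpha\}\vdash N:\{\beta\}$. Indeed, for each $w\models\alpha$ we have $f(w)\models\beta$, so the induction hypothesis gives $\mathcal E,x:\{\chi(w)\}\vdash N:\{\beta\}$, and (Pt) applies.

Now consider the form of $M$.

- **$M=x_i$.** The formula $\varphi$ is a conjunct of $\chi(u_i)$.
- **$M=a$.** The formula $\varphi$ is $[a]$.
- **$M=\pi_iN$ or $\mathsf{unfold}\,N$.** The value of $N$ satisfies $[\triangle]\varphi$, for the corresponding $\triangle$. Apply the induction hypothesis and the elimination rule.
- **$M=\langle N_1,N_2\rangle$ or $\mathsf{fold}\,N$.** Here $\varphi=[\triangle]\xi$, and $\xi$ holds at the value of the corresponding subterm. Apply the induction hypothesis and the introduction rule.
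- **$M=\lambda x.N$.** Here $\varphi=\alpha\Rightarrow\beta$. Apply (ii) and the abstraction rule.
- **$M=NP$.** Corollary 3(3) gives a finite $\alpha$ with $[\![P]\!](\vec u)\models\alpha$ and $[\![N]\!](\vec u)\models\alpha\Rightarrow\varphi$. Apply the induction hypotheses and the application rule.
- **$M=\mathsf{case}\ N\ [a\mapsto N_a\mid a\in A]$.** If $[\![N]\!](\vec u)=\bot$, then $v=\bot$ and (i) applies. Otherwise $[\![N]\!](\vec u)=b\in A$ and $v=[\![N_b]\!](\vec u)$. The induction hypotheses give $\mathcal E\vdash N:\{[b]\}$ and $\mathcal E\vdash N_b:\{\varphi\}$, as the rule for $\mathsf{case}$ requires.
- **$M=\mathsf{fix}\,x.N$.** By Corollary 3(2), $\varphi$ holds at some $f^k(\bot)$. We show by induction on $k$ that $\mathcal E\vdash M:\{\beta\}$ for every finite $\beta$ true at $f^k(\bot)$. For $k=0$ this is (i). If $f^{k+1}(\bot)\models\beta$, Corollary 3(3) gives a finite $\alpha$ with $f^k(\bot)\models\alpha$ and $f\models\alpha\Rightarrow\beta$. The hypothesis for $k$ and (ii) supply the two premises of (Fix). ∎

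The third step checks a postcondition at a point. Define the *output formulae* by

$$\theta\ ::=\ \varphi\ \mid\ \textstyle\bigwedge_i\theta_i\ \mid\ \bigvee_i\theta_i\ \mid\ [\triangle]\theta\ \mid\ \psi\Rightarrow\theta\qquad(\varphi\text{ finite},\ \psi\text{ a normal form}).$$

**Lemma 6.** *If $\theta$ is an output formula and $v\models\theta$, then $\chi(v)\vdash\theta$.*

*Proof.* We use induction on $\theta$. A finite $\theta$ is a conjunct of $\chi(v)$. The cases of $\bigwedge$ and $\bigvee$ follow from the induction hypothesis and the lattice rules.

Let $\theta=[\triangle]\theta'$. For each conjunct $\varphi$ of $\chi(v.\triangle)$, the formula $[\triangle]\varphi$ is a conjunct of $\chi(v)$. Hence $\chi(v)\vdash[\triangle]\chi(v.\triangle)\vdash[\triangle]\theta'$.

Let $\theta=\psi\Rightarrow\theta'$, and fix $u\models\psi$. For each conjunct $\varphi$ of $\chi(v(u))$, Corollary 3(3) gives a conjunct $\alpha$ of $\chi(u)$ such that $\alpha\Rightarrow\varphi$ is a conjunct of $\chi(v)$. So $\chi(v)\vdash\chi(u)\Rightarrow\varphi$. By $({\Rightarrow}{\wedge})$ and the induction hypothesis,

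$$\chi(v)\ \vdash\ \chi(u)\Rightarrow\chi(v(u))\ \vdash\ \chi(u)\Rightarrow\theta'.$$

This holds for all $u\models\psi$, so $({\vee}{\Rightarrow})$ and Lemma 4 give

$$\chi(v)\ \vdash\ \Big(\bigvee_{u\models\psi}\chi(u)\Big)\Rightarrow\theta'\ \vdash\ \psi\Rightarrow\theta'. \qquad ∎$$

**Main Result.** The first assertion below is the main theorem of [11].

**Theorem 7.** *Every sound normal judgment is derivable in the system of §2. More generally, so is every sound judgment $\mathcal E\vdash M:\{\theta\}$ in which the types of $\mathcal E$ are normal and $\theta$ is an output formula.*

*Proof.* Let $T$ be fonf. Rewriting $T$ with $\tau\equiv\{\mathsf{True}\}$ and (2) gives an output formula $\theta$ with $T\equiv\{\theta\}$ and $[\![T]\!]=[\![\theta]\!]$. So it suffices to prove the second assertion. We may likewise assume that $\mathcal E=x_1:\{\psi_1\},\dots,x_n:\{\psi_n\}$, with each $\psi_i$ a normal form.

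Suppose $u_i\models\psi_i$ for all $i$. The judgment is sound, so $[\![M]\!](\vec u)\models\theta$. Proposition 5, Lemma 6 and subtyping give

$$x_1:\{\chi(u_1)\},\dots,x_n:\{\chi(u_n)\}\ \vdash\ M:\{\theta\}.$$

Applying (Pt) to $x_n,\dots,x_1$ in turn yields $\mathcal E\vdash M:\{\theta\}$. ∎

*Remark.* The second assertion allows, for instance, disjunctions of specifications like (1), and temporal formulae over such specifications on a stream of functions. These lie outside the grammar of fonf types.

## 5 Future Work

All that remains of well-filteredness is the directed join in Lemma 4. It suffices because satisfiable finite formulae have least models, which depends on bounded-completeness. In the bifinite domains of [1], a conjunction may have several minimal models. We have not investigated how much of the argument survives there.

The derivations built above use (D) and branch over all models of the precondition. It would be interesting to know whether a finitary counterpart of (Pt) could simplify completeness proofs for systems such as that of [10].

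## A Proofs of §3 (Semantics)

*Proof of Lemma 1.* Call a finite element $d$ of the domain of a pure type *definable* if some finite formula denotes ${\uparrow}d$. The elements $\bot$ and $a\in A$ are defined by $\mathsf{True}$ and $[a]$. If $\varphi,\varphi'$ define $d,d'$, then

$$(d,d'),\qquad\mathrm{fold}(d),\qquad d\searrow d',\qquad d\vee d',$$

whenever they exist, are defined by $\langle\varphi,\varphi'\rangle$, $[\mathsf{fold}]\varphi$, $\varphi\Rightarrow\varphi'$ and $\varphi\wedge\varphi'$ respectively.

Call an embedding $e:D\to[\![\sigma]\!]$, with $\sigma$ a pure type, *good* if it sends finite elements to definable ones. We prove the following by induction on a type expression $\tau$ with free variables among $\vec X$:

> If each $e_i:D_i\to[\![\sigma_i]\!]$ is good, then so is $[\![\tau]\!](\vec e):[\![\tau]\!](\vec D)\to[\![\tau[\vec\sigma/\vec X]]\!]$.

For closed $\tau$ this says that the identity is good, which is the lemma. The cases of variables, base types and products are immediate.

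**Case of $\tau_1\to\tau_2$.** The embeddings $g=[\![\tau_1]\!](\vec e)$ and $h=[\![\tau_2]\!](\vec e)$ are good. The embedding $f\mapsto h\circ f\circ g^R$ preserves joins and sends $d\searrow d'$ to $g(d)\searrow h(d')$. It therefore sends each finite element to a finite join of definable elements.

**Case of $\mathsf{rec}\,Y.\tau$.** Put $g_k=[\![\mathsf{rec}\,Y.\tau]\!](\vec e)\circ\gamma_k$. Every finite element of the colimit comes from a finite element of some $E_k$, so it suffices to show that each $g_k$ is good. The map $g_0$ has only the value $\bot$. By (3) and naturality of $\mathrm{fold}$,

$$g_{k+1}=\mathrm{fold}\circ[\![\tau]\!](\vec e,g_k).$$

If $g_k$ is good, then so is $[\![\tau]\!](\vec e,g_k)$ by the induction hypothesis on $\tau$, and hence so is $g_{k+1}$. ∎

## B Proofs of §4 (Completeness)

*Proof of Lemma 2.* An *atom* is a finite formula of the form $[a]$, $[\triangle]\xi$ or $\alpha\Rightarrow\beta$. The *depth* of a finite formula is the maximal nesting of these three constructions. We prove by induction on $n$ that the lemma holds, at all types, for $\psi$ and $\varphi$ of depth at most $n$.

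We may replace $\psi$ by an interderivable finite formula with the same models. We may thus flatten its conjunctions. If $\mathsf{False}$ is a conjunct, then $\psi$ has no model and $\psi\vdash\mathsf{False}$. So assume that $\psi$ is a conjunction of atoms. Since $\varphi$ has a model and can be derived conjunct by conjunct, assume that $\varphi$ is an atom.

If $n=0$, then $\psi=\mathsf{True}$ and $d_\psi=\bot$, and there is no atom to consider. For $n>0$ we distinguish cases on the type.

**Base types.** If $\psi$ contains $[a]$ and $[b]$ with $a\ne b$, it has no model and $\psi\vdash\mathsf{False}$. Otherwise we may take $\psi$ to be $\mathsf{True}$ or $[a]$, with least model $\bot$ or $a$. Then $\mathcal C(\psi)$ holds, and an atom true at $d_\psi$ can only be $\psi$ itself.

**Product and recursive types.** By the modal rules, we may take $\psi$ to be $\langle\psi_{\pi_1},\psi_{\pi_2}\rangle$ or $[\mathsf{fold}]\psi_{\mathsf{fold}}$, where each $\psi_\triangle$ has depth less than $n$. If some $\psi_\triangle$ has no model, then neither has $\psi$, and $\psi\vdash[\triangle]\mathsf{False}\vdash\mathsf{False}$.

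Otherwise, the induction hypothesis gives $\mathcal C(\psi)$ and $[\![\psi]\!]={\uparrow}d_\psi$, where $d_\psi$ is $(d_{\psi_{\pi_1}},d_{\psi_{\pi_2}})$ or $\mathrm{fold}(d_{\psi_{\mathsf{fold}}})$. If $\varphi=[\triangle]\xi$ holds at $d_\psi$, then $d_{\psi_\triangle}\models\xi$. So $\psi_\triangle\vdash\xi$, and $\psi\vdash\varphi$.

**Arrow types.** Write $\psi=\bigwedge_{i\in I}(\alpha_i\Rightarrow\beta_i)$ and $\varphi=\alpha\Rightarrow\beta$. The empty case of $({\vee}{\Rightarrow})$ is $\mathsf{True}\vdash\mathsf{False}\Rightarrow\xi$. So if one of these implications has an antecedent with no model, it holds everywhere and, by the induction hypothesis, is derivable from $\mathsf{True}$. We may therefore assume that $\alpha$ and all $\alpha_i$ have models.

For $J\subseteq I$, put $\alpha_J=\bigwedge_{j\in J}\alpha_j$ and $\beta_J=\bigwedge_{j\in J}\beta_j$. These have depth less than $n$. Every model of $\psi$ satisfies $\alpha_J\Rightarrow\beta_J$, and contravariance with $({\Rightarrow}{\wedge})$ gives

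$$\psi\ \vdash\ \alpha_J\Rightarrow\beta_J. \tag{4}$$

Suppose that, for some $J$, the formula $\alpha_J$ has a model and $\beta_J$ has none. Then $\psi$ has no model. By the induction hypothesis, $\mathcal C(\alpha_J)$ holds and $\beta_J\vdash\mathsf{False}$. Hence (4) and (C) give $\psi\vdash\mathsf{False}$.

Otherwise, $\beta_J$ has a model whenever $\alpha_J$ has one. In particular, every $\beta_i$ has a model. The induction hypothesis supplies all premises of $(\mathrm C{\Rightarrow})$, so $\mathcal C(\psi)$ holds.

For a point $u$, let $J(u)=\{i\mid u\models\alpha_i\}$. Since $u\models\alpha_{J(u)}$, the formula $\beta_{J(u)}$ has a least model, which is the join of the $d_{\beta_i}$ for $i\in J(u)$. So the finite element

$$d:=\bigvee_{i\in I}(d_{\alpha_i}\searrow d_{\beta_i})$$

exists, and $d(u)=d_{\beta_{J(u)}}$ for all $u$. As $\alpha_i\Rightarrow\beta_i$ denotes ${\uparrow}(d_{\alpha_i}\searrow d_{\beta_i})$, we get $[\![\psi]\!]={\uparrow}d$.

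Finally, suppose $d\models\alpha\Rightarrow\beta$, and let $J=J(d_\alpha)$. Then $d_\alpha\models\alpha_J$ and $d_{\beta_J}=d(d_\alpha)\models\beta$. The induction hypothesis gives $\alpha\vdash\alpha_J$ and $\beta_J\vdash\beta$. With (4), this yields $\psi\vdash\alpha\Rightarrow\beta$. ∎
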